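# Pauli error estimation under unknown and correlated state preparation and measurement noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation, to accuracy $\varepsilon$ in the supremum norm, of the error rates of an arbitrary Pauli channel on $n$ qubits when state preparation and measurement (SPAM) are noisy. The SPAM noise is unknown and may be correlated across all qubits. We assume only that a parity of $k$ qubits keeps at least a fraction $e^{-\nu k}$ of its signal. With $L=\log(1/\varepsilon)$, we show that the optimal number of channel uses is $\exp\{\Theta(L+\sqrt{\nu nL})\}$, up to a factor $\log n$. The upper bound uses product states and efficient postprocessing. It extends to relative accuracy without any spectral gap condition, which answers a question of Flammia and O'Donnell. The lower bound holds for all adaptive protocols with quantum memory that use single-qubit gates between the noisy preparation and the noisy measurement, even if the noise is known. We then suppose that the noise has an unknown dependency graph of degree less than $\ell$. The exponent drops to $L+(\nu n\ell L^2)^{1/3}$, which is optimal for bounded $\ell$. Previously this exponent had been attained only for independent depolarizing noise of known strength.

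## 1. Introduction

A Pauli channel on $n$ qubits applies a random Pauli operator to its input,
$$\Lambda_p(\sigma)=\sum_{x\in\{I,X,Y,Z\}^n}p(x)\,x\sigma x .$$
Such channels are the usual noise model in quantum error correction, and randomized compiling brings the noise of a layer of gates into this form (Wallman and Emerson [21]). The large error rates $p(x)$ show which faults dominate in a device. There are $4^n$ rates, but at most $1/\varepsilon$ of them exceed $\varepsilon$. One therefore looks for an estimator $\widehat p$, given as a list of its nonzero values, with $\|\widehat p-p\|_\infty\le\varepsilon$.

In an experiment, the preparation of the input and the measurement of the output are themselves noisy. We describe this by two arbitrary $n$-qubit channels $\mathcal N_{\rm in}$ and $\mathcal N_{\rm out}$. In a *run*, $n$ qubits pass through $\mathcal N_{\rm in}$, then through a finite sequence of uses of $\Lambda_p$ and layers of single-qubit unitaries, and finally through $\mathcal N_{\rm out}$. The sequence is fixed when the run starts. Ideal entangling gates are not available inside a run, since their noise is typically what is being estimated.

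We consider two kinds of protocols. A *general protocol* chooses its runs adaptively, and between runs it may apply any quantum operation to the $n$ qubits and an arbitrary memory. A *product protocol* is nonadaptive, starts every run from $|0^n\rangle$ and ends it by measuring in the computational basis. Our lower bounds concern general protocols, and our upper bounds use product protocols.

For $S\subseteq[n]=\{1,\dots,n\}$ let $Z_S=\prod_{i\in S}Z_i$, and define the SPAM coefficients
$$s_S:=\operatorname{tr}\{Z_S\,\mathcal N_{\rm in}(|0^n\rangle\langle0^n|)\}\cdot2^{-n}\operatorname{tr}\{Z_S\,\mathcal N_{\rm out}(Z_S)\}.\tag{1.1}$$
After randomization, the SPAM noise adds a random vector to the measured bits, and the $s_S$ are the Fourier coefficients of its law. We thus face a deconvolution problem on $\{0,1\}^n$ in which the error distribution is unknown.

Without SPAM noise, $O(\varepsilon^{-2}\log(n/\varepsilon))$ runs suffice (Flammia and O'Donnell [8]). Flammia and Wallman [10] allow unknown noise whose coefficients are bounded below by a constant, and they obtain accuracy relative to the total error rate. For a general channel, their method needs of order $2^n$ runs, whose length depends on a spectral gap. Harper, Yu and Flammia [11] avoid the exponential cost for sparse channels with random support. Flammia and O'Donnell [8, Section 1.2] left open the problem of efficient SPAM-tolerant estimation of a general Pauli channel with no dependence on the gap.

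The closest work to ours is that of O'Donnell and Sharma [18]. They treat independent depolarizing noise with a common, known rate, so that $s_S=e^{-\nu|S|}$, and they use $\operatorname{poly}(n/\varepsilon)\exp\{O((\nu nL^2)^{1/3})\}$ runs. They stress that their guarantee does not cover general SPAM noise. They also give evidence that the exponent $n^{1/3}$ cannot be lowered. Their analysis builds on the classical population recovery problem of Dvir et al. [7], which Polyanskiy, Suresh and Wu [19] and De, O'Donnell and Servedio [5] solved for known independent bit flips. Lovett and Zhang [15] consider sparse populations with unknown flip rates.

Known product noise is also assumed in recent work on learning general Lindbladians (Zhou and Gong [23]). For identifiability under unknown SPAM noise, and for the learning of local generators, see Flammia, Sinha and Tong [9] and Xu, Liu and Chen [22].

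We make no assumption on $p$, and we require of the noise only that $s_S\ge e^{-\nu|S|}$. For fixed $\nu$ and $\varepsilon$, the optimal number of channel uses turns out to be $\exp\{\Theta(\sqrt n)\}$. The exponent $n^{1/3}$ is lost already for depolarizing noise whose rate fluctuates from run to run. This loss is caused by correlation and not by ignorance of the noise. Indeed, the lower bound holds when the noise is known, whereas $\exp\{O(n^{1/3})\}$ runs suffice for unknown noise with a dependency graph of bounded degree. If the SPAM coefficients are bounded below by a constant, our protocol needs only $\operatorname{poly}(1/\varepsilon)\log n$ runs for relative accuracy $\varepsilon$, whatever the gap.

Several ingredients come from earlier work. The random probes and the search over prefixes are those of [8], and the randomization of the readout is as in van den Berg, Minev and Temme [3]. Inverting estimated Fourier coefficients subject to a threshold is a standard device in deconvolution (Neumann [17], Johannes and Schwarz [13]). The use of linear programming and complex analysis in population recovery follows Moitra and Saks [16] and [5, 19]. The quantity $\sqrt{nL}$ is familiar as the approximate degree of the AND function (Buhrman et al. [4]).

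Section 2 contains the minimax theory for arbitrary correlations, and Section 3 treats local dependence. Each ends with examples. The proofs are collected in the Appendix.

## 2. Minimax estimation under arbitrary correlations

Fix $\bar\nu\ge1$. Throughout, $0\le\nu\le\bar\nu$, $0<\varepsilon\le1/8$, $0<\delta\le1/3$ and $L=\log(1/\varepsilon)$. The letters $c$ and $C$ stand for positive constants that depend only on $\bar\nu$ and may differ between occurrences. We write $I$ also for the identity string, $1_I$ for the point mass at $I$, and $*$ for convolution on the Pauli group modulo phases. For $y\in\{0,1\}^n$, let $|y|=\sum_iy_i$ and $\chi_S(y)=\prod_{i\in S}(-1)^{y_i}$.

**Assumption A1.** For some $0<\rho\le1$, we have $s_S\ge\rho\,e^{-\nu|S|}$ for all $S\subseteq[n]$.

Some condition of this kind is needed: if $\mathcal N_{\rm out}$ depolarizes one qubit completely, then $p$ is not identifiable. The results of this section involve the exponent
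$$\psi:=L+(\nu nL)^{1/2}.$$
To cover relative accuracy as well, we introduce a parameter $0<\eta\le1$. We call a protocol *$(\varepsilon,\eta)$-accurate* if, for every $p$ with $p(I)\ge1-\eta$, it estimates the single number $p(I)$ to within $\varepsilon\eta$ with probability at least $2/3$. The choice $\eta=1$ gives absolute accuracy.

### Lower bound

**Theorem 2.1.** *For every $\nu\in(0,\bar\nu]$ there is SPAM noise satisfying Assumption A1 with $\rho=1$ under which every $(\varepsilon,\eta)$-accurate general protocol with at most $m$ uses of $\Lambda_p$ has*
$$m\ge\frac1{9\eta}\exp(c\psi).$$
*This holds even if the protocol knows the noise.*

In the proof, $\mathcal N_{\rm in}$ is the identity, and $\mathcal N_{\rm out}$ depolarizes all qubits independently at a common rate that is drawn from a smooth density in each run. The channels to be distinguished are also mixtures of depolarizing channels, and they are constructed by moment matching (Lepski, Nemirovski and Spokoiny [14]).

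### Upper bound

A *probe run* proceeds as follows. Draw $U\in\{X,Y,Z\}^n$ and $u_1,u_2\in\{0,1\}^n$ independently and uniformly. Let $V_U$ be a product of single-qubit Clifford gates with $V_UZ_iV_U^\dagger=U_i$. Between $\mathcal N_{\rm in}$ and $\mathcal N_{\rm out}$, apply in this order
$$Z^{u_1},\quad V_U,\quad\Lambda_p,\quad V_U^\dagger,\quad X^{u_2}.$$
Record $U$, and record the outcome plus $u_2$ modulo 2. A *calibration run* is the same with $\Lambda_p$ left out.

**Proposition 2.2.** *A probe run records $y=v+\zeta$ modulo 2. Here $x\sim p$ is independent of $U$, the bit $v_i$ indicates that $x_i$ anticommutes with $U_i$, and $\zeta$ is independent of $(x,U)$ with $\mathbb E\chi_S(\zeta)=s_S$. A calibration run records a copy of $\zeta$.*

Let $G(w):=\mathbb E\,w^{|v|}$. Given $x$, the bits $v_i$ are independent. They vanish if $x_i=I$ and have mean $2/3$ otherwise. As observed in [8], it follows that
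$$p(I)=G(-1/2).\tag{2.1}$$
If a random set $S$ contains each index independently with probability $t$, then
$$G(1-2t)=\mathbb E\chi_S(v)=\mathbb E[\chi_S(y)/s_S].\tag{2.2}$$
From $M$ calibration runs $\zeta_k$, $M$ probe runs $y_k$ and $M$ independent copies $S_k$ of $S$, we form
$$\widehat s_S:=\frac1M\sum_{k=1}^M\chi_S(\zeta_k),\qquad W_S:=\frac1{\max(\widehat s_S,M^{-1/4})},\qquad\widehat G(1-2t):=\frac1M\sum_{k=1}^M\chi_{S_k}(y_k)W_{S_k}.\tag{2.3}$$
Estimating $G$ on $[1-\theta,1]$ costs a factor $e^{C\nu n\theta}$. Continuing it from there to $-1/2$ costs a factor $e^{CL/\theta}$. The exponent $\psi$ balances the two.

**Theorem 2.3.** *Under Assumption A1, there is a product protocol, depending only on $(n,\nu,\rho,\varepsilon,\delta)$, with*
$$m\le\rho^{-8}\exp(C\psi)\log(n/\delta)$$
*runs, each using $\Lambda_p$ at most once, such that $\mathbb P(\|\widehat p-p\|_\infty>\varepsilon)\le\delta$ for every $p$. Its running time is polynomial in $n$ and this bound.*

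Longer runs give relative accuracy.

**Corollary 2.4.** *Let $0<\eta\le1$ be given and suppose that $p(I)\ge1-\eta$. Then Theorem 2.3 holds with accuracy $\varepsilon\eta$ and a larger constant $C$, if each run may use $\Lambda_p$ up to $CL/\eta$ times.*

Let $m^*$ be the least number of channel uses with which accuracy $\varepsilon\eta$ in the supremum norm can be reached with probability $2/3$. The guarantee is required for all $p$ with $p(I)\ge1-\eta$ and all noise satisfying Assumption A1 with $\rho=1$. The two bounds together give the following.

**Corollary 2.5.** *For all $n\ge1$, $\nu\in(0,\bar\nu]$, $\varepsilon\in(0,1/8]$ and $\eta\in(0,1]$,*
$$\frac1{9\eta}\exp(c\psi)\le m^*\le\frac1\eta\exp(C\psi)\log(3n).$$

**Remark 2.6.** Conjugating each use of an arbitrary channel by a random Pauli operator turns it into the Pauli channel with the same error rates [10]. The upper bounds therefore apply to the Pauli error rates of any channel.

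### Illustration: Three noise regimes

*Bounded total noise.* Suppose that $s_S\ge\rho$ for all $S$, as in [10], so that we may take $\nu=0$. Corollary 2.4 gives accuracy $\varepsilon\eta$ from $\rho^{-8}\varepsilon^{-C}\log(n/\delta)$ runs in polynomial time. No spectral gap enters, as requested in [8]. We have not optimized the exponents.

*Constant noise per qubit.* Suppose that $\mathcal N_{\rm in}$ and $\mathcal N_{\rm out}$ apply Pauli faults of arbitrary weights, each an independent Poisson number of times. If the faults acting on any one qubit have total intensity at most $\nu/2$, then Assumption A1 holds with $\rho=1$. It also holds if $\mathcal N_{\rm out}$ is a mixture of such channels. For fixed $\nu$, $\varepsilon$ and $\eta$, we obtain $m^*=\exp\{\Theta(\sqrt n)\}$.

*The polynomial threshold.* For fixed $\varepsilon$ and $\eta$, the quantity $m^*$ is polynomial in $n$ if and only if $\nu n=O(\log^2n)$.

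## 3. Estimation under local dependence

In this section $\rho=1$, and $1\le\ell\le n$ is an integer.

**Assumption A2.** There is a graph on $[n]$ of maximal degree less than $\ell$ such that $s_{S\cup T}=s_Ss_T$ whenever $S$ and $T$ are disjoint and no edge joins them.

The case $\ell=1$ is independent noise, and for $\ell=n$ the assumption is void. The protocol is not told the graph.

### Lower bound

**Theorem 3.1.** *Theorem 2.1 holds with noise that also satisfies Assumption A2, if $\psi$ is replaced by*
$$\psi_\ell^-:=L+(\nu nL^2)^{1/3}+\min\Big\{(\nu^2n\ell L^2)^{1/3},\Big(\frac{\nu nL}{\log(en/\ell)}\Big)^{1/2}\Big\}.$$

The second term comes from independent depolarizing noise. It extends the classical bound of [5, 19] to all general protocols, in agreement with the evidence given in [18].

### Upper bound with known noise

For $z\in\mathbb C^n$ let
$$H(z):=\sum_{S\subseteq[n]}\frac1{s_S}\prod_{i\in S}z_i\prod_{i\notin S}(1-z_i).$$
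Let $H_y(\alpha,\beta)$ be its value when $z_i=\alpha$ for $y_i=0$ and $z_i=\beta$ for $y_i=1$. We expand
$$w^{|v|}=\prod_i\Big\{\frac{1+w}2+\frac{1-w}2(-1)^{v_i}\Big\}$$
and use $\mathbb E\chi_S(v)=\mathbb E\chi_S(y)/s_S$. Extracting a factor $w$ from each coordinate with $y_i=1$ then gives, for $|w|=1$,
$$G(w)=\mathbb E\big[w^{|y|}H_y(\alpha,\bar\alpha)\big],\qquad\alpha=(1-w)/2.\tag{3.1}$$

We show in Lemma A5 that $H_y=\exp(h_y)$ on a bidisc of radius $c/\ell$, where $h_y$ has real Taylor coefficients. For $w=e^{\mathrm i\varphi}$ with $|\varphi|\le\theta$, the number $\alpha$ is imaginary to first order. As a result, the random variable in (3.1) is bounded by $\exp(C\nu n\ell\theta^2)$. This improves on $\exp(C\nu n\theta)$ when $\ell\theta$ is small.

### Upper bound with unknown noise

Formula (3.1) involves coefficients $s_S$ that are too small to be estimated one by one. For real $\alpha,\beta\in[0,t_0]$, however, $H_y(\alpha,\beta)$ is the mean of $1/s_S$ over a sparse random set. We estimate $h_y$ at such points and extrapolate, in the spirit of Barvinok's interpolation method [1].

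**Definition 3.2.** Let $K\ge1$ be an integer, $0<t_0\le1$ and $D>0$.

(i) At each node $(\alpha',\beta')\in\{0,t_0/K,\dots,t_0\}^2$, let $\widehat H_y(\alpha',\beta')$ be the average of $W_S$ over $M$ independent random sets $S$. Each set contains $i$ independently, with probability $\alpha'$ if $y_i=0$ and $\beta'$ if $y_i=1$.

(ii) Let $\widehat h_y$ be the polynomial of degree at most $K$ in each variable that equals $\log\widehat H_y$ at the nodes.

(iii) With $\exp_D(z):=\exp\{\min(\operatorname{Re}z,D)+\mathrm i\operatorname{Im}z\}$ and $\alpha=(1-w)/2$, put
$$\widehat G(w):=\frac1M\sum_{k=1}^Mw^{|y_k|}\exp_D\{\widehat h_{y_k}(\alpha,\bar\alpha)\}.$$

**Theorem 3.3.** *Under Assumptions A1 and A2 with $\rho=1$, Theorem 2.3 and Corollary 2.4 hold with $\psi$ replaced by*
$$\psi_\ell^+:=L+\min\{(\nu n\ell L^2)^{1/3},(\nu nL)^{1/2}\}.$$
*The protocol depends on the noise only through the bounds $\nu$ and $\ell$.*

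**Remark 3.4.** The proofs of Theorems 2.1, 2.3, 3.1 and 3.3 also apply to classical population recovery. There one observes $x+\zeta$ with $x\sim p$ on $\{0,1\}^n$, together with separate copies of the noise $\zeta$. In the upper bounds, take $v=x$ and evaluate $G$ at $0$, where the harmonic measures in Lemma A3 are larger. In the lower bounds, take $d_t=((1+e^{-t})/2,(1-e^{-t})/2)$.

#### Conclusion

The exponents $\psi_\ell^-$ and $\psi_\ell^+$ have the same order, uniformly in $\nu$ and $\varepsilon$, when $\ell$ is bounded and when $\ell=n$. For fixed $\nu>0$ they have the same order for all $\ell\le(n/L)^{1/2}\log^{-3/2}(en)$, and for every $\ell$ their ratio is $O(\sqrt{\log(en/\ell)})$. For intermediate $\ell$, we determine neither this logarithmic factor nor the exact dependence on a vanishing $\nu$.

### Illustration: Local noise (continued from Section 2)

Assumption A2 holds for the Poisson faults of Section 2 if every qubit shares a fault with fewer than $\ell$ others. It holds with $\ell\le2\cdot4^d$ if $\mathcal N_{\rm in}$ and $\mathcal N_{\rm out}$ are circuits of depth $d$ made of arbitrary two-qubit channels. Indeed, both factors in (1.1) are multiplicative over sets with disjoint light cones.

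For fixed $\ell$, $\nu$ and $\varepsilon$, the optimal number of channel uses is $\exp\{\Theta(n^{1/3})\}$. For fixed $\ell$ and $\varepsilon$, it is polynomial in $n$ if and only if $\nu n=O(\log^3n)$. For fixed $\nu$ and $\varepsilon$ and $\ell=\lceil n^a\rceil$, its logarithm is $n^{\min\{(1+a)/3,\,1/2\}+o(1)}$.

## Appendix: Proofs

### A.1. Proofs of Section 2

#### Lower bound

Let $d_t(I)=(1+3e^{-t})/4$ and $d_t(X)=d_t(Y)=d_t(Z)=(1-e^{-t})/4$. For $t\ge0$ this is the error law of a depolarizing channel, and $d_t*d_{t'}=d_{t+t'}$.

All lower bounds use $\mathcal N_{\rm in}=\mathrm{id}$ and $\mathcal N_{\rm out}=\Lambda_q$, where
$$q=\mathbb E[d_{\tau_1}\otimes\dots\otimes d_{\tau_n}]\tag{A.1}$$
for some random $\tau\in[0,\nu]^n$. Then $s_S=\mathbb E\exp(-\sum_{i\in S}\tau_i)$, so Assumption A1 holds with $\rho=1$. We put $P_t:=d_t^{\otimes n}*q$, which is an entire function of $t$. Lemmas A1 and A2 are stated and proved after the next proof.

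**Proof of Theorem 2.1.** Split $[n]$ into $b$ blocks. Let $\tau$ be constant on each block, with independent values drawn from the density $\pi$ of Lemma A2. For $z\in[0,\infty)^b$, let $Q(z)$ be the product law with factors $d_{z_j}$ on the $j$th block. For $t\ge0$,
$$P_t=\int Q(z)\,\pi^{\otimes b}(z_1-t,\dots,z_b-t)\,dz .$$
We differentiate under the integral and use $\|Q(z)\|_1=1$. By Lemma A2,
$$\|P_0^{(K)}\|_1\le K!\,(e^2/r)^K,\qquad r=c_1\nu\min\{(K/b)^{1/2},1/\log(eb)\}.\tag{A.2}$$

Now take $b=1$ and $K=\lfloor(c_1\nu nL)^{1/2}/100\rfloor$. If $K\ge L$, then $r=c_1\nu$ and Lemma A1(ii) applies. Otherwise we use Lemma A1(i) with any $q$. In both cases $m\ge e^{\max(K,L)}/(9\eta)$, and $\max(K,L)\ge c\psi$. ∎

**Lemma A1.** *Let the noise be given by (A.1). Consider an $(\varepsilon,\eta)$-accurate general protocol with at most $m$ channel uses.*

*(i) We have $m\ge e^L/(9\eta)$.*

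*(ii) Suppose that an integer $K$ and a number $0<r\le1$ satisfy $L\le K\le(nrL)^{1/2}/100$ and $\|P_0^{(K)}\|_1\le K!(e^2/r)^K$. Then $m\ge e^K/(3\eta)$.*

**Proof.** We begin with a hybrid argument (Bennett et al. [2]). Given two laws $p$ and $p'$, let the $j$th hybrid answer the first $j$ uses with $\Lambda_p$ and the others with $\Lambda_{p'}$. Hybrids $j-1$ and $j$ differ only in the run that contains the $j$th use. Condition on the classical record at the start of that run.

The channel $\Lambda_q$ commutes with all Pauli channels and with all layers of single-qubit unitaries. The two versions of the run therefore differ by
$$\Lambda_q\circ\mathcal B\circ(\Lambda_p-\Lambda_{p'})\circ\mathcal A=\mathcal B\circ\Lambda_{(p-p')*q}\circ\mathcal A$$
for some channels $\mathcal A$ and $\mathcal B$. This map has diamond norm at most $\|(p-p')*q\|_1$. Averaging over the records and summing over $j$, the outputs under $p$ and $p'$ are within total variation distance $\frac m2\|(p-p')*q\|_1$.

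Apply this to $(1-\eta)1_I+\eta p$ and $(1-\eta)1_I+\eta p'$. If $|p(I)-p'(I)|>2\varepsilon$, accuracy forces the distance to be at least $1/3$. Hence
$$m\ge\frac2{3\eta\,\|(p-p')*q\|_1}.\tag{A.3}$$
For (i), take $p=1_I$ and obtain $p'$ by moving mass $3\varepsilon$ to another string. The norm in (A.3) is then at most $6\varepsilon$.

For (ii), let $t_1=4L/n$, $t_2=r/e^3$ and $F(t)=d_t(I)^n$. The conditions on $K$ give
$$t_1/t_2\le1/4,\qquad4K(t_1/t_2)^{1/2}\le L/2 .$$
Also $F(t)\le e^{-nt/4}\le\varepsilon$ on $[t_1,t_2]$. Suppose that a polynomial $f$ of degree less than $K$ satisfies $|f-F|\le\varepsilon$ on $[0,t_2]$. Then $|f|\le2\varepsilon$ on $[t_1,t_2]$. By the extremal growth property of Chebyshev polynomials,
$$1-\varepsilon\le|f(0)|\le2\varepsilon\Big(\frac{1+\sqrt{t_1/t_2}}{1-\sqrt{t_1/t_2}}\Big)^K\le2\varepsilon e^{L/2}=2\sqrt\varepsilon .$$
This is false for $\varepsilon\le1/8$.

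So the uniform distance from $F$ to the polynomials of degree less than $K$ exceeds $\varepsilon$. By the Hahn–Banach and Riesz theorems, there are probability measures $\mu,\mu'$ on $[0,t_2]$ with equal moments of all orders less than $K$ and with $\int F\,d(\mu-\mu')>2\varepsilon$. Let $p=\int d_t^{\otimes n}\mu(dt)$ and $p'=\int d_t^{\otimes n}\mu'(dt)$. Then $p(I)-p'(I)>2\varepsilon$.

For $t\ge0$ we have $P_t^{(K)}=d_t^{\otimes n}*P_0^{(K)}$, and thus $\|P_t^{(K)}\|_1\le K!(e^2/r)^K$. On $[0,t_2]$, the function $P_t$ therefore differs from its Taylor polynomial of degree $K-1$ by at most $(e^2t_2/r)^K=e^{-K}$ in $\ell^1$. Since $\mu-\mu'$ annihilates that polynomial,
$$\|(p-p')*q\|_1=\Big\|\int P_t\,(\mu-\mu')(dt)\Big\|_1\le2e^{-K}.$$
Inserting this into (A.3) proves (ii). ∎

**Lemma A2.** *There is a constant $0<c_1\le1/(8\bar\nu)$ with the following property. For all integers $b,K\ge1$, some smooth density $\pi$ supported in $[0,\nu]$ satisfies*
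$$\|(\partial_1+\dots+\partial_b)^K\pi^{\otimes b}\|_1\le K!\,(e^2/r)^K,$$
*with $r$ as in (A.2).*

**Proof.** We use convolutions of uniform densities, as in Hörmander [12, Section 1.3]. Fix a smooth density supported in $[0,1]$ with finite Fisher information, and let $\pi_0$ be its rescaling to $[0,\nu/2]$. Put
$$\lambda=\log(eb),\qquad x=K/b,\qquad a_i=\frac\nu{2\lambda\max(i,x)}.$$
Let $\pi$ be the convolution of $\pi_0$ with the uniform densities on $[0,a_i]$, $3\le i\le K$. Since $\sum_{i\le K}1/\max(i,x)\le\int_0^Kdu/\max(u,x)=\lambda$, the support of $\pi$ lies in $[0,\nu]$.

For complex $z$, the Cauchy–Schwarz inequality and $\int\pi_0'=0$ give
$$\|\pi+z\pi'\|_1^2\le\|\pi_0+z\pi_0'\|_1^2\le\int\frac{|\pi_0+z\pi_0'|^2}{\pi_0}\le1+C|z|^2/\nu^2 .$$
For $2\le j\le K$, we place two derivatives on $\pi_0$ and one on each of $j-2$ uniform factors. As $\prod_{i\le j}\max(i,x)\le j!\,e^x$, this yields
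$$\frac{\|\pi^{(j)}\|_1}{j!}\le\frac C{\nu^2j!}\prod_{i=3}^j\frac2{a_i}\le\frac{Ce^x}{\nu^2}\Big(\frac{4\lambda}\nu\Big)^{j-2}.$$
Let $\pi_z=\sum_{j=0}^Kz^j\pi^{(j)}/j!$. For $|z|=r\le\nu/(8\lambda)$, the last two displays imply
$$\|\pi_z\|_1\le1+Ce^xr^2/\nu^2\le\exp(x+Cr^2/\nu^2).$$
Hence $\|\pi_z^{\otimes b}\|_1\le e^{2K}$ if $c_1$ is small enough. The coefficient of $z^K$ in $\pi_z^{\otimes b}$ is $(\partial_1+\dots+\partial_b)^K\pi^{\otimes b}/K!$, so Cauchy's estimate gives the claim. ∎

#### Upper bound

**Proof of Proposition 2.2.** Averaging over $u_1$ turns the prepared state into a random basis state $|\zeta'\rangle$, and $\mathbb E\chi_S(\zeta')$ is the first factor in (1.1). If the channel applies $x$, then the state entering $\mathcal N_{\rm out}$ is $|a\rangle$ with $a=\zeta'+v+u_2$. The string $a$ is uniform and independent of $(\zeta',x,U)$.

Write the outcome as $a+\zeta''$. Its conditional law depends only on $a$, so $\zeta''$ is independent of $(\zeta',x,U)$. Moreover,
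$$\mathbb E\chi_S(\zeta'')=2^{-n}\sum_a\chi_S(a)\operatorname{tr}\{Z_S\mathcal N_{\rm out}(|a\rangle\langle a|)\}=2^{-n}\operatorname{tr}\{Z_S\mathcal N_{\rm out}(Z_S)\}.$$
The record is $v+\zeta$ with $\zeta=\zeta'+\zeta''$. In a calibration run, $v=0$. ∎

For a prefix $a\in\{I,X,Y,Z\}^j$, keep the first $j$ bits of all records. In each probe run, flip the $i$th bit if $a_i$ anticommutes with $U_i$. The resulting data follow the model of Proposition 2.2 on $j$ qubits, with $x_i$ replaced by $x_ia_i$. Assumptions A1 and A2 are inherited. By (2.1), the corresponding generating function $G_a$ satisfies
$$G_a(-1/2)=\mathbb P\{(x_1,\dots,x_j)=a\}.$$
Our error bounds for $\widehat G$ use $n$ only as an upper bound on the number of coordinates, so they apply to every $G_a$. Lemmas A3 and A4 are proved after the next two proofs.

**Proof of Theorem 2.3.** Let $\theta=\min\{1,(L/(\nu n))^{1/2}\}$, with $\theta=1$ if $\nu=0$. Then $L/\theta\le\psi$ and $\nu n\theta\le\psi$. Let $0\le t\le\theta/2$.

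Given the calibration data, the terms of $\widehat G(1-2t)$ in (2.3) are independent, identically distributed and bounded by $M^{1/4}$. Their average thus has conditional standard deviation at most $M^{-1/4}$. By (2.2), its conditional mean differs from $G(1-2t)$ by at most the mean of $|W_S-1/s_S|$ over $S$. Lemma A4 gives
$$\mathbb E|\widehat G(1-2t)-G(1-2t)|\le2M^{-1/4}\rho^{-2}e^{C\psi}.$$
For $M=\lceil\rho^{-8}e^{C'\psi}\rceil$ with $C'$ large enough, this is at most $e^{-20L/\theta}/64$. The theorem follows from Lemma A3, applied to the segment $[1-\theta,1]$. ∎

**Proof of Corollary 2.4.** If $\eta>1/4$, apply Theorem 2.3 with accuracy $\varepsilon/4$. Otherwise, let $k=\lfloor1/(4\eta)\rfloor\ge1/(8\eta)$ and $f=p^{*k}-1_I$. Then $\|f\|_1\le2k\eta\le1/2$. The Fourier coefficients of $p$ are at least $1-2\eta>0$, so the binomial series gives
$$p=\sum_{j\ge0}\binom{1/k}jf^{*j},\qquad\Big|\binom{1/k}j\Big|\le\frac1k\quad(j\ge1).$$
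Truncation at $J=\lceil\log_2(16/\varepsilon)\rceil$ causes an error of at most $2^{-J}/k\le\varepsilon/(16k)$.

Next, $f^{*j}=\sum_{i\le j}\binom ji(-1)^{j-i}p^{*ik}$, and $p^{*ik}$ is the error law of $ik$ consecutive uses of $\Lambda_p$. For $1\le i\le J$, we estimate $p^{*ik}$ by Theorem 2.3 with accuracy $\varepsilon'=2^{-J}\varepsilon/32$ and failure probability $\delta/J$. Substituting these estimates adds an error of at most $2^{J+1}\varepsilon'/k=\varepsilon/(16k)$.

The total error is at most $\varepsilon/(8k)\le\varepsilon\eta$. Since $\log(1/\varepsilon')\le6L$ and $J\le CL$, the number and the length of the runs are as stated. ∎

**Lemma A3.** *Let $0<\theta\le1$ and $\xi=e^{-20L/\theta}/4$. Let $\Gamma$ be the segment $[1-\theta,1]$ or the arc $\{e^{\mathrm i\varphi}:|\varphi|\le\theta\}$. Suppose that, for every prefix $a$ and every $w\in\Gamma$, the value $G_a(w)$ can be estimated with mean absolute error at most $\xi/16$ from $M$ runs of each kind, in time polynomial in $n$ and $M$.*

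*Then $CM\{L/\theta+\log(n/\delta)\}$ runs suffice to achieve $\|\widehat p-p\|_\infty\le\varepsilon$ with probability at least $1-\delta$. The time is polynomial in $n$, $1/\xi$ and the number of runs.*

**Proof.** *Step 1: continuation.* We claim that a polynomial $f$ with $|f|\le2$ on the unit disc and $|f|\le4\xi$ on $\Gamma$ satisfies
$$|f(-1/2)|\le2(4\xi)^{\theta/10}=2\varepsilon^2\le\varepsilon/4.\tag{A.4}$$
By the two-constants theorem (Ransford [20, Section 4.3]), $|f(-1/2)|\le2^{1-g}(4\xi)^g$. Here $g$ is the harmonic measure of $\Gamma$ at $-1/2$ in the open disc with $\Gamma$ removed. It suffices to show that $g\ge\theta/(3\pi)$.

For the arc, this holds because the Poisson kernel at $-1/2$ is at least $1/3$. For the segment, let $u=\theta/(2-\theta)$. The map
$$w\mapsto\Big\{\Big(\frac{1-w}{1+w}\Big)^2-u^2\Big\}^{1/2}$$
sends the slit disc onto the right half-plane. It sends the slit to $[-\mathrm iu,\mathrm iu]$ and $-1/2$ to $(9-u^2)^{1/2}$. Hence $g=(2/\pi)\arcsin(u/3)\ge\theta/(3\pi)$.

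*Step 2: one prefix.* Choose a grid of at most $Cn/\xi$ points of $\Gamma$ such that every point of $\Gamma$ is within $\xi/n$ of the grid. Use $N$ independent batches of runs. At each grid point, take the medians over the batches of the real and the imaginary parts of the estimates. By the inequalities of Markov and Hoeffding, each median has error at most $\xi/4$, except with probability $e^{-N/8}$.

Suppose that all medians for the prefix $a$ are this accurate. By linear programming, find a probability generating function $\widetilde G$ of degree at most $n$ whose real and imaginary parts on the grid are within $\xi/2$ of the medians. The function $G_a$ is feasible, with enough slack to round the data of the program to $O(\log(n/\xi))$ bits.

The difference $f=\widetilde G-G_a$ satisfies $|f|\le2\xi$ on the grid. On the disc, $|f|\le2$ and $|f'|\le2n$. Thus $|f|\le4\xi$ on $\Gamma$. By (A.4), $\widetilde G(-1/2)$ estimates the probability of $a$ to within $\varepsilon/4$.

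*Step 3: all large rates.* Start from the empty prefix. At each length, estimate the probabilities of the four extensions of every retained prefix, and retain those whose estimate is at least $\varepsilon/2$. Abort if a program is infeasible or if more than $4/\varepsilon$ prefixes of one length are retained. Output the estimates for the retained strings of length $n$, and zero elsewhere.

Let $\mathcal T$ be the set of one-letter extensions of prefixes of probability at least $\varepsilon/4$. This set is not random, and $|\mathcal T|\le16n/\varepsilon$. Take $N=\lceil C\{L/\theta+\log(n/\delta)\}\rceil$. With probability at least $1-\delta$, all medians are accurate for all $a\in\mathcal T$.

On this event, induction on the length shows that only prefixes in $\mathcal T$ are examined. It also shows that every retained prefix has probability at least $\varepsilon/4$, and that every prefix of probability at least $3\varepsilon/4$ is retained. Hence the search does not abort, and $\|\widehat p-p\|_\infty\le\varepsilon$. ∎

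**Lemma A4.** *We have $1\le W_S\le M^{1/4}$. Let $S$ be independent of the data and contain each index independently with probability at most $t$. Under Assumption A1,*
$$\mathbb E|W_S-1/s_S|\le M^{-1/4}\rho^{-2}e^{C\nu nt}.$$

**Proof.** The first claim follows from $\widehat s_S\le1$. Fix $S$. If $s_S\ge M^{-1/4}$, then $|W_S-1/s_S|\le M^{1/4}|\widehat s_S-s_S|/s_S$, and $\mathbb E|\widehat s_S-s_S|\le M^{-1/2}$. If $s_S<M^{-1/4}$, then $0\le1/s_S-W_S\le1/s_S\le M^{-1/4}s_S^{-2}$. In both cases the mean error is at most $M^{-1/4}s_S^{-2}$. It remains to note that $\mathbb Ee^{2\nu|S|}\le\exp\{(e^{2\nu}-1)nt\}$. ∎

### A.2. Proofs of Section 3

#### Lower bound

**Proof of Theorem 3.1.** It suffices to prove the bound for each of the three terms of $\psi_\ell^-$ separately. Lemma A1(i) covers the first. It also covers the cases below in which $K<L$, so we assume $K\ge L$.

For the second term, take $q=d_\nu^{\otimes n}$, so that $P_z=d_{\nu+z}^{\otimes n}$. All entries of $d_\nu$ are at least $c\nu$. For complex $|z|\le1$, the Cauchy–Schwarz inequality gives
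$$\|d_{\nu+z}\|_1^2\le1+\sum_x\frac{|d_{\nu+z}(x)-d_\nu(x)|^2}{d_\nu(x)}\le1+C|z|^2/\nu .$$
Let $K=\lfloor c_3(\nu nL^2)^{1/3}\rfloor$ and $r=c_2(\nu K/n)^{1/2}$, where $c_3\le1$. From $K\ge L$ we get $K\le\nu n$, and so $r\le c_2\bar\nu$. For small $c_2$, we have $r\le1$ and $\|P_z\|_1\le e^{2K}$ on $|z|=r$. Cauchy's estimate yields $\|P_0^{(K)}\|_1\le K!(e^2/r)^K$. If $c_3$ is small enough in terms of $c_2$, then $K\le(nrL)^{1/2}/100$, and Lemma A1(ii) applies.

For the third term, use the noise from the proof of Theorem 2.1 with $b=\lceil n/\ell\rceil$ blocks of size at most $\ell$. Assumption A2 holds for the union of the complete graphs on the blocks. We have $b\le2n/\ell$ and $\log(eb)\le2\log(en/\ell)$. Let $K$ be the integer part of a small constant times the third term. Then
$$K^2\le10^{-4}c_1\nu nL\min\{(K/b)^{1/2},1/\log(eb)\}.$$
By (A.2), Lemma A1(ii) applies again. ∎

#### Upper bound

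**Proof of Theorem 3.3.** Let $R=c_0/\ell$ be the radius in Lemma A5 below. Put
$$\omega=(\nu n\ell L^2)^{1/3},\qquad\kappa=\omega/(\ell L),\qquad\kappa_0=\max\{(3/c_0)^2,4e\}.$$
In view of Theorem 2.3, it suffices to attain the exponent $L+\omega$. If $\kappa<\kappa_0$, then $\nu nL=\kappa\omega^2\le\kappa_0\omega^2$, and Theorem 2.3 already does so.

Assume therefore that $\kappa\ge\kappa_0$, and set
$$\theta=L/\omega=1/(\kappa\ell),\qquad t_0=\theta/\kappa,\qquad K=\lceil B\omega/\log\kappa\rceil,$$
with a constant $B$ to be chosen. These parameters satisfy
$$\nu n\ell\theta^2=\nu nt_0=\omega,\qquad3\theta/R\le\kappa^{-1/2}\le1/2,\qquad\kappa\le\omega,\qquad\nu n\le\omega^3.\tag{A.5}$$
Fix $w=e^{\mathrm i\varphi}$ with $|\varphi|\le\theta$. Then $\alpha=(1-w)/2$ satisfies $|\alpha|\le\theta/2$ and $\operatorname{Re}\alpha=|\alpha|^2$.

*Step 1: size of the terms in (3.1).* By Lemma A5 and Cauchy's estimates, $H_y=\exp(h_y)$, where
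$$h_y(\alpha,\beta)=\sum_{j+k\ge1}h_{jk}\alpha^j\beta^k,\qquad h_{jk}\in\mathbb R,\qquad|h_{jk}|\le AR^{-j-k},\qquad A=C\nu nR .$$
At $(\alpha,\bar\alpha)$, the linear terms have real part $(h_{10}+h_{01})|\alpha|^2$. The remaining terms are bounded in total by $8A|\alpha|^2/R^2$. By (A.5), for all $y$,
$$\operatorname{Re}h_y(\alpha,\bar\alpha)\le10A|\alpha|^2/R^2\le C_1\omega.\tag{A.6}$$
We take $D=C_1\omega$ in Definition 3.2.

*Step 2: interpolation error.* Let $\mathcal I$ denote interpolation at the nodes $0,t_0/K,\dots,t_0$. A divided difference of order $i$ of $z^j$ at these nodes is at most $\binom ji\theta^{j-i}$, and every node is within $2\theta$ of $\alpha$. Newton's formula gives
$$|(\mathcal Iz^j)(\alpha)|\le\sum_{i\le j}\binom ji\theta^{j-i}(2\theta)^i=(3\theta)^j,$$
and the same holds at $\bar\alpha$. Monomials of degree at most $K$ in each variable are reproduced exactly. Hence
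$$|\{(\mathcal I\otimes\mathcal I)h_y-h_y\}(\alpha,\bar\alpha)|\le2A\sum_{\max(j,k)>K}(3\theta/R)^{j+k}\le8A\kappa^{-K/2}\le C\omega^3e^{-B\omega/2}.\tag{A.7}$$

*Step 3: statistical error at the nodes.* Fix $y$. At a node, $H_y$ is the mean of $1/s_S$ over the random set of Definition 3.2(i). Given the calibration data, $\widehat H_y$ is an average of $M$ independent terms bounded by $M^{1/4}$. Lemma A4 and (A.5) therefore give
$$\mathbb E|\widehat H_y-H_y|\le2M^{-1/4}e^{C\omega}.$$
Both $\widehat H_y$ and $H_y$ are at least 1, and $h_y$ is real at the node. So the same bound holds for $\mathbb E|\log\widehat H_y-h_y|$.

At $\alpha$ and at $\bar\alpha$, the absolute values of the Lagrange basis polynomials sum to at most
$$\sum_{j=0}^K\frac{(2\theta K/t_0)^K}{j!\,(K-j)!}\le(4e\kappa)^K\le\kappa^{2K}.$$
Since $\kappa^K\le\kappa e^{B\omega}\le e^{(B+1)\omega}$, it follows that
$$\mathbb E|\{\widehat h_y-(\mathcal I\otimes\mathcal I)h_y\}(\alpha,\bar\alpha)|\le2M^{-1/4}e^{(4B+C)\omega}.\tag{A.8}$$

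*Step 4: conclusion.* The map $\exp_D$ is Lipschitz with constant $e^D$. By (A.6), it sends $h_y(\alpha,\bar\alpha)$ to $H_y(\alpha,\bar\alpha)$. We compare $\widehat G(w)$ with the average of the variables $w^{|y_k|}H_{y_k}(\alpha,\bar\alpha)$. These are independent and bounded by $e^D$, and they have mean $G(w)$ by (3.1). The probe runs are independent of the calibration runs, so (A.8) holds conditionally on $y_k$. Together with (A.7), this gives
$$\mathbb E|\widehat G(w)-G(w)|\le e^{C_1\omega}\big\{M^{-1/2}+C\omega^3e^{-B\omega/2}+2M^{-1/4}e^{(4B+C)\omega}\big\}.$$
Choose first $B$ large, and then $M=\lceil e^{C'\omega}\rceil$ with $C'$ large. The right-hand side is then at most $e^{-20\omega}/64=e^{-20L/\theta}/64$.

As $K\le B\omega+1$, the estimator is computed in time polynomial in $n$ and $M$. Lemma A3, applied to the arc, proves the statement on absolute accuracy. The proof of Corollary 2.4 uses only that statement, and so it carries over. ∎

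The last lemma is proved by Dobrushin's inductive argument for polymer models [6].

**Lemma A5.** *Under Assumptions A1 and A2 with $\rho=1$, there is a constant $0<c_0\le1$ such that the following holds with $R=c_0/\ell$. On a neighbourhood of the polydisc $\{\max_i|z_i|\le R\}$, we have $H=\exp(h)$, where $h$ is holomorphic, real at real points and zero at the origin. On the polydisc, $|h|\le C\nu nR$.*

**Proof.** Let $g_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}/s_S$ and $z^T=\prod_{i\in T}z_i$. For $V\subseteq[n]$ put $H_V=\sum_{T\subseteq V}g_Tz^T$. Expanding the products in the definition of $H$ shows that $H=H_{[n]}$. By Assumption A2, $g_{T\cup T'}=g_Tg_{T'}$ for disjoint sets not joined by an edge.

For $T\ne\emptyset$, we may replace $1/s_S$ by $1/s_S-1$ in the definition of $g_T$. With $\gamma=4e^{\bar\nu}$, Assumption A1 then gives
$$|g_T|\le2^{|T|}(e^{\nu|T|}-1)\le\nu\gamma^{|T|}.$$
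Let $c_0=1/(16\gamma\bar\nu)$ and $\sigma=4\gamma\nu R\le1/(4\ell)$. We prove by induction on $|V|$ that, on the polydisc,
$$H_V\ne0\quad\text{and}\quad|H_V/H_{V\setminus\{i\}}-1|\le\sigma\quad\text{for all }i\in V.\tag{A.9}$$

The induction starts from $H_\emptyset=1$. For $i\in V$, we group the subsets of $V$ containing $i$ by their connected component $T$ at $i$. This gives
$$\frac{H_V}{H_{V\setminus\{i\}}}-1=\sum_{\substack{i\in T\subseteq V\\T\text{ connected}}}g_Tz^T\,\frac{H_{V\setminus N(T)}}{H_{V\setminus\{i\}}},$$
where $N(T)$ consists of $T$ and its neighbours. The set $V\setminus N(T)$ arises from $V\setminus\{i\}$ by deleting at most $\ell|T|$ points. By the induction hypothesis, the last ratio has modulus at most $(1-\sigma)^{-\ell|T|}\le2^{|T|}$.

At most $(4\ell)^{k-1}$ connected sets of size $k$ contain $i$. Indeed, each is specified by one of at most $4^{k-1}$ rooted plane trees, together with a choice of a neighbour for each edge. Since $8\gamma\ell R\le1/2$, the sum above has modulus at most
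$$\sum_{k\ge1}(4\ell)^{k-1}\nu(2\gamma R)^k\le4\gamma\nu R=\sigma .$$
This proves (A.9).

Finally, let $h=\sum_{i=1}^n\operatorname{Log}(H_{[i]}/H_{[i-1]})$, with the principal branch of the logarithm. By (A.9), this function is holomorphic near the polydisc, real at real points and zero at the origin. It satisfies $|h|\le2n\sigma=8\gamma\nu nR$. ∎

## References

[1] Barvinok, A. (2016). *Combinatorics and Complexity of Partition Functions*. Springer.

[2] Bennett, C.H., Bernstein, E., Brassard, G. and Vazirani, U. (1997). Strengths and weaknesses of quantum computing. *SIAM J. Comput.* **26** 1510–1523.

[3] van den Berg, E., Minev, Z.K. and Temme, K. (2022). Model-free readout-error mitigation for quantum expectation values. *Phys. Rev. A* **105** 032620.

[4] Buhrman, H., Cleve, R., de Wolf, R. and Zalka, C. (1999). Bounds for small-error and zero-error quantum algorithms. In *Proc. FOCS*.

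[5] De, A., O'Donnell, R. and Servedio, R. (2020). Sharp bounds for population recovery. *Theory Comput.* **16**. arXiv:1703.01474.

[6] Dobrushin, R.L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. *Amer. Math. Soc. Transl. Ser. 2* **177** 59–81.

[7] Dvir, Z., Rao, A., Wigderson, A. and Yehudayoff, A. (2012). Restriction access. In *Proc. ITCS*.

[8] Flammia, S.T. and O'Donnell, R. (2021). Pauli error estimation via population recovery. *Quantum* **5** 549.

[9] Flammia, S.T., Sinha, S.D. and Tong, Y. (2026). Gauge freedom and efficient algorithms for Lindbladian learning. arXiv:2609.35265.

[10] Flammia, S.T. and Wallman, J.J. (2020). Efficient estimation of Pauli channels. *ACM Trans. Quantum Comput.* **1**. arXiv:1907.12976.

[11] Harper, R., Yu, W. and Flammia, S.T. (2021). Fast estimation of sparse quantum noise. *PRX Quantum* **2** 010322.

[12] Hörmander, L. (1983). *The Analysis of Linear Partial Differential Operators I*. Springer.

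[13] Johannes, J. and Schwarz, M. (2013). Adaptive circular deconvolution by model selection under unknown error distribution. *Bernoulli* **19** 1576–1611.

[14] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

[15] Lovett, S. and Zhang, J. (2017). Noisy population recovery from unknown noise. In *Proc. COLT*.

[16] Moitra, A. and Saks, M. (2013). A polynomial time algorithm for lossy population recovery. In *Proc. FOCS*.

[17] Neumann, M.H. (1997). On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Stat.* **7** 307–330.

[18] O'Donnell, R. and Sharma, S. (2025). SPAM tolerance for Pauli error estimation. arXiv:2510.00230.

[19] Polyanskiy, Y., Suresh, A.T. and Wu, Y. (2017). Sample complexity of population recovery. In *Proc. COLT*. arXiv:1702.05574.

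[20] Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge Univ. Press.

[21] Wallman, J.J. and Emerson, J. (2016). Noise tailoring for scalable quantum computation via randomized compiling. *Phys. Rev. A* **94** 052325.

[22] Xu, Z., Liu, G. and Chen, S. (2026). SPAM-robust learnability of quantum dynamics. arXiv:2611.05561.

[23] Zhou, T. and Gong, W. (2026). Characterizing arbitrary Lindbladian dynamics with a few Pauli measurements. arXiv:2607.23044.
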